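# Link-Level Quantum Estimation of Route Costs in Stochastic Vehicle Routing Problems

Claude

*Autonomous unpublished manuscript*

***Abstract*—Routing in Stochastic Transportation Networks (STNs) requires repeated estimation of expected route costs. For a route of $n$ links whose cost has standard deviation $\sigma$, the best quantum mean estimators reach error $\sigma/R$ with $O(R)$ runs of a whole-route simulator, or $O(nR)$ link queries. This study shows that, for independent links whose simulator can be addressed in superposition, the leading term can be reduced to $\sqrt n\,R$ for every cost function. The proposed estimator calibrates a surrogate network and then estimates two correction terms quantumly. It uses $O(\sqrt n\,R+nR^{2/3}\log^8 2R)$ link queries and needs no knowledge of the distributions, their ranges, or $\sigma$. It covers time windows, on-time probabilities, and time-dependent travel times. A lower bound of $\Omega(\sqrt n\,R+n)$ shows that the leading term is optimal. Classical sampling needs $\Omega(nR^2)$ queries, so at high accuracy the speed-up is quadratic in route length as well as in accuracy. A variant is asymptotically optimal, up to a universal constant, on every nondegenerate instance. All results are proved, and no experiments are reported.**

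## I. Introduction

The Vehicle Routing Problem with Stochastic Travel Times (VRPSTT) seeks routes of minimum expected cost when link travel times are random [1]. Its solvers evaluate many candidate routes, often by simulation. Wang and Filipovska [2] proposed Quantum Amplitude Estimation (QAE) [3] for this step. They prepare all realizations of a path with independent links in superposition, and cite the reduction from $O(1/\varepsilon^2)$ samples to $O(1/\varepsilon)$ circuit calls for error $\varepsilon$.

The strongest general form of this reduction is due to Kothari and O'Donnell [4]. Their estimator reaches error $\sigma/R$ with $O(R)$ calls, which is optimal when the route simulator is a single black box. However, each call runs all $n$ link simulators. Classical and quantum methods therefore both pay a factor $n$ for route length.

This study removes that factor from the leading term and replaces it by $\sqrt n$. Table I summarizes the results.

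TABLE I
LINK QUERIES FOR ERROR $\sigma/R$ ON $n$ INDEPENDENT LINKS.

| Method | Setting | Link queries |
|---|---|---|
| Classical sampling | Any cost | $\Theta(nR^2)$ |
| Route-level estimation [2] with the estimator of [4] | Any cost | $O(nR)$ |
| **Theorem 1(a)** | Any cost | $O(\sqrt nR+nR^{2/3}\log^8 2R)$ |
| **Theorem 1(b)** | Any cost, $k$ states per link | $O(\sqrt nR+n\sqrt{kR}\log^8 2nR)$ |
| **Theorem 1(c)** | Additive cost | $O(\sqrt nR+n)$ |
| **Theorem 2** | Every quantum algorithm | $\Omega(\sqrt nR+n)$ |

This paper makes four contributions: (1) a distribution-free estimator for arbitrary route costs, which improves on $O(nR)$ by a factor of order $\min\{\sqrt n,\,R^{1/3}/\log^8 2R\}$; (2) a smaller overhead for the discrete link model of [2], and the exact order of complexity for its travel time objective; (3) lower bounds showing that the leading term is optimal and that independence cannot be dropped; and (4) an instance-wise characterization of the attainable error.

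Section II discusses earlier work, Section III develops the estimator, Section IV proves the complexity results, and Section V concludes.

## II. Literature Review

### *A. Classical Approaches to Independent Inputs*

Averaging a cost over all combinations of independently sampled inputs gives the product-form estimator, a multisample U-statistic studied by Kuntz et al. [5]. Its variance is governed by the Hoeffding decomposition [6], [7]. Correcting a plug-in estimate by terms of a Taylor expansion goes back to von Mises [8], and higher-order corrections were developed by Robins et al. [9]. The surrogate and the expansion used below come from these works. Classically, they cannot improve the worst-case order $nR^2$.

### *B. Quantum Computing for Expectation Estimation*

Montanaro [10] extended QAE to variables of bounded variance, and [4] removed the logarithmic factors and the need for a variance bound. An et al. [11] accelerated multilevel Monte Carlo. Blanchet et al. [12] placed one quantum estimator inside another to evaluate nested expectations, and Sun et al. [13] treated repeated nesting. Lemma 3 adapts the construction of [12]. Lemma 4 uses randomized debiasing [14], which Sidford and Zhang [15] applied to quantum estimators.

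The closest result is by Gil-Fuster et al. [16]. Using an oracle indexed in superposition, they estimate a weighted sum of bounded terms with $\Theta(\|\alpha\|_1/\varepsilon)$ queries, where $\alpha$ is the weight vector. Theorem 1(c) is a variance-based counterpart and is only a short step from their result. Gao et al. [17] use the same access model as this paper to test whether distributions have similar means.

Indexing a sum in superposition does not handle costs in which the links interact, as they do under waiting times or deadlines. To the best of our knowledge, no bound below $O(nR)$ was known for general costs. The new step is to show that, after a sufficiently accurate calibration, the interactions are cheaper to estimate than the additive part.

## III. Methodology

This section first explains the idea and defines the network model. It then presents the estimator, two ways of calibrating it, and its limitations.

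### *A. Overview of the Approach*

Consider total travel time. Draw one pilot value $\hat T_l$ for each link, choose a link $L$ uniformly, and draw a fresh value $T_L$. The variable $\sum_l\hat T_l+n(T_L-\hat T_L)$ has the correct mean, and its standard deviation is typically $O(\sqrt n\,\sigma)$. Sampling it takes one link query, so quantum mean estimation needs only $O(\sqrt nR)$ queries.

For a general cost, the pilot is replaced by a surrogate network built from $N$ samples per link. The same device then estimates the first-order difference between the true and surrogate costs. Stopping there leaves an error of order $\sigma/N$, which would require $N\approx R$ and save nothing. A second-order correction lowers the error to $\sigma/N^{3/2}$, so $N\approx R^{2/3}$ suffices. The main work is to estimate that correction cheaply.

### *B. Network Representation and Query Model*

Let a route, or a fleet plan, use $n$ distinct links. Link $l$ has a random state $T_l$ with unknown distribution $P_l$ on a finite set $\Omega_l$. The states are independent. The cost is a known real function $f(T_1,\dots,T_n)$ with mean $\mu$ and standard deviation $\sigma$.

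In [2], $T_l$ is the travel time and $f=\sum_lT_l$. More generally, $T_l$ may describe congestion or incidents, with a known travel time $\tau_l(T_l,a)$ for entry at time $a$. If the window at stop $l$ opens at $e_l$, service starts at

$$a_l=\max\{e_l,\;a_{l-1}+\tau_l(T_l,a_{l-1})\}.\tag{1}$$

Route duration, total lateness, and the indicator of on-time arrival are then all admissible costs.

The link simulator is the unitary

$$\mathcal O=\sum_{l=1}^n|l\rangle\langle l|\otimes A_l,\qquad A_l|0\rangle=\sum_{t\in\Omega_l}\sqrt{P_l(t)}\,|t\rangle|\gamma_{l,t}\rangle,\tag{2}$$

where the $|\gamma_{l,t}\rangle$ are arbitrary unit workspace states. A *link query* is one controlled use of $\mathcal O$ or $\mathcal O^\dagger$. Other operations are treated as exact and are not counted. The task is to output an estimate within $\sigma/R$ of $\mu$ with probability at least $2/3$, for a given $R\ge1$.

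Black-box access is the setting in which a speed-up is meaningful. If the $P_l$ are given as tables, expected total travel time is simply the sum of the link means.

### *C. Theoretical Framework*

Two published results are used.

**Fact 1** [4, Thm. 1.1]. *Suppose a unitary generates a real random variable $Y$, and its inverse and controlled versions are available. For an integer $q\ge1$ and $0<\delta\le1/3$, the procedure $\mathrm{QME}(q,\delta)$ makes $O(q\log(1/\delta))$ calls and returns a value within $\mathrm{sd}(Y)/q$ of $\mathbb EY$ with probability at least $1-\delta$. It needs no bound on $\mathrm{sd}(Y)$.*

**Fact 2** [18]. *Computing the parity of $K$ bits with probability at least $2/3$ takes $\Omega(K)$ quantum queries.*

We also use two elementary observations. First, if unit vectors $\psi,\psi'$ have a real inner product, the plane rotation $V$ taking $\psi$ to $\psi'$ satisfies $\|V-I\|=\|\psi-\psi'\|$. Second, changing each of $B$ calls by at most $\eta$ in operator norm changes every output probability by at most $B\eta$ [19].

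In the analysis, $\Omega_l$ is restricted to the support of $P_l$. For a signed measure $\nu$, write $\langle g,\nu\rangle=\sum_tg(t)\nu(t)$. The point mass at $t$ is $\delta_t$, and $\|\cdot\|$ denotes the $L^2$ norm of a function under the true distributions. A function $g$ on $\Omega_l$ is *centered* if $\langle g,P_l\rangle=0$.

The Hoeffding decomposition [6], [7] is $f=\mu+\sum_{S\ne\emptyset}f_S$. Here $f_S$ depends only on the links in $S$ and is centered in each of them. With $v_d=\sum_{|S|=d}\|f_S\|^2$, it gives

$$\sum_{d\ge1}v_d=\sigma^2.\tag{3}$$

Call a random signed measure $\nu$ on $\Omega_l$ *$c$-small* if every centered $g$ satisfies

$$\mathbb E\langle g,\nu\rangle=0,\qquad \mathbb E\langle g,\nu\rangle^2\le c\|g\|^2 .$$

The empirical distribution of $M$ samples is $(1/M)$-small, and $P_l$ is $0$-small. The difference of independent $c$-small and $c'$-small measures is $(c+c')$-small.

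**Lemma 1.** *Suppose the random measures attached to distinct links are independent. Let $Z_S=\langle f_S,\bigotimes_{l\in S}\nu_l\rangle$, where $\nu_l$ is $c_l$-small. Then $\mathbb EZ_S^2\le\|f_S\|^2\prod_{l\in S}c_l$. If $Z_{S'}$ is another variable of this form, possibly with different measures, and $S'\neq S$, then $\mathbb EZ_SZ_{S'}=0$.*

*Proof.* Fix an orthonormal basis of the centered functions on each link. The second-moment matrix $C_l$ of the basis functions integrated against $\nu_l$ satisfies $0\preceq C_l\preceq c_lI$. By independence, $\mathbb EZ_S^2$ is the quadratic form of $\bigotimes_{l\in S}C_l$ at the coefficient vector of $f_S$. This proves the bound.

For the second claim, assume by symmetry that some $l$ lies in $S\setminus S'$. Condition on all other links. Then $Z_{S'}$ is fixed, while $Z_S=\langle g,\nu_l\rangle$ for a fixed centered $g$ and so has mean zero. ∎

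### *D. Link-Level Route Cost Estimation*

1) **Surrogate Network and Expansion**

A *calibration of quality $N$* is a family of independent random signed measures $\hat P_1,\dots,\hat P_n$, each of total mass one and $(1/N)$-small. Define the multilinear function

$$F(\nu_1,\dots,\nu_n)=\langle f,\nu_1\otimes\cdots\otimes\nu_n\rangle .$$

Thus $\mu=F(P_1,\dots,P_n)$. The surrogate cost is $\hat F=F(\hat P_1,\dots,\hat P_n)$.

Let $\hat g_l(t)$ be obtained from $\hat F$ by replacing $\hat P_l$ with $\delta_t-\hat P_l$. For $l\ne m$, let $\hat h_{lm}(t,u)$ be obtained by also replacing $\hat P_m$ with $\delta_u-\hat P_m$. Once the calibration is known, these functions can be evaluated without link queries. The two corrections and the remainder are

$$\mu_1=\sum_l\langle\hat g_l,P_l\rangle,\qquad \mu_2=\sum_{l\ne m}\langle\hat h_{lm},P_l\otimes P_m\rangle,\qquad \rho=\hat F+\mu_1+\tfrac12\mu_2-\mu .\tag{4}$$

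2) **Sampling Scheme for the Corrections**

Fix the calibration. For the first correction, draw a link $L$ with probability $\pi_L>0$ and then a fresh state $T_L$. The variable $Y_1=\hat g_L(T_L)/\pi_L$ takes one query and satisfies

$$\mathbb EY_1=\mu_1,\qquad \mathbb EY_1^2=\sum_l\|\hat g_l\|^2/\pi_l .\tag{5}$$

The second correction is sampled in two stages. The outer variable $X=(\tilde P_1,\dots,\tilde P_n)$ consists of the empirical distributions of $M$ fresh samples per link, and takes $nM$ queries. Given $X$, draw a uniform link $m$ and a fresh state $T_m$, and set

$$Y_X=nU_m,\qquad U_m=\sum_{l\ne m}\langle\hat h_{lm},\tilde P_l\otimes\delta_{T_m}\rangle .\tag{6}$$

This inner stage takes one query. Put

$$G(X)=\mathbb E[Y_X\mid X],\qquad a^2=\operatorname{Var}G(X),\qquad b^2=\mathbb E\operatorname{Var}(Y_X\mid X).$$

Then $\mathbb EG(X)=\mu_2$. The next lemma shows that the expensive outer stage has little variance, while the cheap inner stage carries the factor $n$.

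**Lemma 2.** *Let $N\ge9$ and $1\le M\le N$. Averaged over the calibration,*

$$\mathbb E\rho^2\le\frac{\sigma^2}{N^3},\qquad \mathbb E\sum_l\|\hat g_l\|^2\le2\sigma^2,\qquad \mathbb Ea^2\le\frac{4\sigma^2}{MN},\qquad \mathbb Eb^2\le\frac{8n\sigma^2}{M}.\tag{7}$$

*Proof.* Write $\hat P_S=\bigotimes_{l\in S}\hat P_l$, and substitute the Hoeffding decomposition into $F$. For a term with $l\notin S$, a measure of mass one in position $l$ contributes a factor one, and a measure of mass zero removes the term.

*Remainder.* Let $\phi(\theta)$ be $F$ evaluated at the measures $(1-\theta)\hat P_l+\theta P_l$. Since $f_S$ is centered in each of its variables,

$$\phi(\theta)=\mu+\sum_{S\ne\emptyset}(1-\theta)^{|S|}\langle f_S,\hat P_S\rangle .$$

Multilinearity gives $\phi(0)=\hat F$, $\phi'(0)=\mu_1$, and $\phi''(0)=\mu_2$. For $d\ge1$ we have $1-d+\binom d2=\binom{d-1}2$, so

$$\rho=\sum_{|S|\ge3}\binom{|S|-1}{2}\langle f_S,\hat P_S\rangle .$$

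For $d\ge3$, $\binom{d-1}2^2\le9^{d-3}\le N^{d-3}$. Lemma 1 and (3) give the first bound.

*First correction.* For a fresh state $T_l$,

$$\hat g_l(T_l)=\sum_{S\ni l}\langle f_S,(\delta_{T_l}-\hat P_l)\otimes\hat P_{S\setminus l}\rangle .$$

The measure $\delta_{T_l}-\hat P_l$ is $2$-small. Lemma 1 therefore gives

$$\mathbb E\sum_l\|\hat g_l\|^2\le2\sum_ddN^{1-d}v_d\le2\sigma^2 .$$

*Outer variance.* We have $G(X)=\sum_l\langle w_l,\tilde P_l\rangle$, where $w_l(t)=\sum_{m\ne l}\langle\hat h_{lm}(t,\cdot),P_m\rangle$. The $\tilde P_l$ are independent, so $a^2\le\sum_l\|w_l\|^2/M$. For $m\in S$, the measure $P_m-\hat P_m$ acts on $f_S$ as $-\hat P_m$. Hence

$$w_l(T_l)=-\sum_{S\ni l}(|S|-1)\langle f_S,(\delta_{T_l}-\hat P_l)\otimes\hat P_{S\setminus l}\rangle .$$

For $d\ge2$, induction gives

$$d(d-1)^2\le2\cdot9^{d-2}\le2N^{d-2}.\tag{8}$$

By Lemma 1 and (8),

$$\mathbb Ea^2\le\frac2M\sum_{d\ge2}d(d-1)^2N^{1-d}v_d\le\frac{4\sigma^2}{MN}.$$

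*Inner variance.* By (6), $\mathbb Eb^2\le n\sum_m\mathbb EU_m^2$, and

$$U_m=\sum_{S\ni m}\ \sum_{l\in S\setminus m}\langle f_S,(\tilde P_l-\hat P_l)\otimes(\delta_{T_m}-\hat P_m)\otimes\hat P_{S\setminus\{l,m\}}\rangle .$$

The measure $\tilde P_l-\hat P_l$ is $(2/M)$-small. For $|S|=d$, each summand thus has second moment at most $(4/M)N^{2-d}\|f_S\|^2$. By the triangle inequality, the sum over $l$ multiplies this bound by at most $(d-1)^2$. Distinct sets $S$ are orthogonal by Lemma 1. Using (8),

$$\mathbb Eb^2\le\frac{4n}M\sum_{d\ge2}d(d-1)^2N^{2-d}v_d\le\frac{8n\sigma^2}M .\qquad∎$$

3) **Nested Quantum Estimation**

The next lemma exploits this split of the variance. It follows the multilevel scheme of [12], in a form that needs no known moment bounds.

**Lemma 3.** *Suppose $X$ takes $c_0$ queries to sample, and $Y_X$ takes one more given $X$. Let $q\ge2$ and $r\ge1$ be integers, and let $J=\lceil\log_2q\rceil$. With $O(q(c_0+r)J^4)$ queries, one can estimate $\mathbb EG(X)$ within $(a+3b/r)/q$ with probability at least $0.99$.*

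*Proof.* Let $s(x)=\mathrm{sd}(Y_x)$. For $0\le i\le J$, let $Z_i$ be the output of $\mathrm{QME}(r2^i,\delta)$ applied to $Y_X$ given $X$. Call this run *good* if

$$|Z_i-G(X)|\le s(X)/(r2^i).$$

Put $D_0=Z_0$ and $D_i=Z_i-Z_{i-1}$. The two runs in $D_i$ share $X$ and are otherwise independent. After deferring measurements, $D_i$ is generated by a unitary with $O(c_0+r2^i\log(1/\delta))$ queries.

First consider *ideal* variables. For these, $X$ keeps its distribution, and each run is conditioned on being good given $X$. The ideal $Z_i$ has the same distribution in $D_i$ and $D_{i+1}$, so the means telescope. Therefore

$$\Big|\sum_{i=0}^J\mathbb ED_i-\mathbb EG(X)\Big|\le\frac b{rq},\qquad \mathrm{sd}(D_0)\le a+\frac br,\qquad \mathrm{sd}(D_i)\le\frac{3b}{r2^i}\quad(i\ge1).$$

Estimate each $\mathbb ED_i$ by QME with failure probability $1/(200(J+1))$. Use precision parameter $q$ for $i=0$, and $\lceil3Jq/2^i\rceil$ for $i\ge1$. With probability at least $0.995$, the sum of the estimates has error at most

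$$\frac{a+b/r}q+J\cdot\frac b{rJq}+\frac b{rq}=\frac{a+3b/r}q .$$

These outer estimators make $B=O(Jq\log2J)=O(q^2)$ calls in total.

Now compare the real and ideal samplers. In the state generating $D_i$, project each branch $X=x$ onto good runs and renormalize within that branch. The resulting state generates the ideal $D_i$. Its inner product with the original state is real and at least $1-2\delta$. By the first observation in Section III.C, it is prepared by a unitary within $2\sqrt\delta$ of the real one. This unitary is used only in the analysis.

Choose $\delta=cq^{-4}$ with $c$ small enough that $2B\sqrt\delta\le0.005$. By the second observation, the real algorithm succeeds with probability at least $0.99$. Since $\log(1/\delta)=O(J)$, the query count is

$$O\big((Jqc_0+J^3qr)\log2J\big)=O(q(c_0+r)J^4).\qquad∎$$

4) **Complete Procedure**

Choose an integer $N$ with $9R^{2/3}\le N\le10R$, and set

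$$M=\lceil\sqrt{N/n}\,\rceil,\qquad r=\lceil\sqrt{nN}\,\rceil,\qquad q=\max\{2,\lceil R/\sqrt{MN}\,\rceil\}.\tag{9}$$

Unless stated otherwise, $\pi_l=1/n$ and $q_1=\lceil\sqrt nR\rceil$. The estimator has four steps.

1. Obtain a calibration of quality $N$ and compute $\hat F$.
2. Estimate $\mu_1$ by applying $\mathrm{QME}(q_1,0.01)$ to $Y_1$.
3. Estimate $\mu_2$ by Lemma 3 with the parameters in (9).
4. Output $\hat F+\tilde\mu_1+\tilde\mu_2/2$, where $\tilde\mu_1,\tilde\mu_2$ are the two estimates.

### *E. Calibration Variants*

*Classical calibration* takes $\hat P_l$ to be the empirical distribution of $N$ samples. It uses $nN$ queries, whatever the number of link states. When each link has few states, as in [2], a quantum calibration is cheaper.

**Lemma 4.** *Suppose each link has at most $k$ possible states, listed in advance. There is a procedure with $O(nk\sqrt N\log2nk)$ queries whose output can be coupled with a calibration of quality $N$ so that the two agree with probability at least $0.98$.*

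*Proof.* Put $z=\lceil\sqrt{50N}\rceil$ and $\delta=1/(300nk)$. Fix a link $l$ and a state $t$, and let $p=P_l(t)$. Let $Z_i$ be the output of $\mathrm{QME}(z2^i,\delta)$ for the indicator of $t$. Draw $I\ge1$ with $\Pr[I=i]=\lambda_i=2\cdot3^{-i}$. Using three independent runs, form

$$W(t)=Z_0+(Z_I-Z_{I-1})/\lambda_I .$$

Do this independently for all links and states. Then draw a fresh state $T_l$ and set

$$\hat P_l=W+\Big(1-\sum_tW(t)\Big)\delta_{T_l}.$$

Consider the ideal version, in which each run is conditioned on $|Z_i-p|\le\sqrt p/(z2^i)$. The real and ideal versions can be coupled to agree except with probability $3nk\delta=0.01$. In the ideal version $W(t)=0$ when $p=0$. Telescoping gives $\mathbb EW(t)=p$, and

$$\mathrm{sd}(W(t))\le\frac{\sqrt p}z\Big(1+3\sqrt{\textstyle\sum_{i\ge1}4^{-i}/\lambda_i}\Big)=\frac{\sqrt p}z\big(1+3\sqrt{3/2}\big)\le\frac{5\sqrt p}z .$$

For centered $g$, the variables $\langle g,W\rangle$ and $(1-\sum_tW(t))g(T_l)$ have mean zero and are uncorrelated. Each has second moment at most $25\|g\|^2/z^2$. Hence $\hat P_l$ is $(1/N)$-small, and it has mass one by construction.

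Since $\sum_i\lambda_i2^i<\infty$, the expected query count is $O(nkz\log(1/\delta))$. Abort if the count would exceed $100$ times this bound. By Markov's inequality, this adds at most $0.01$ to the disagreement probability. ∎

### *F. Computational Scope and Limitations*

The bounds count link queries. They are relevant when one expensive simulator serves all links and receives the link's attributes as input. If the $A_l$ are unrelated circuits, implementing (2) may cost as much as running all of them, and no saving in gates follows.

The surrogate must also be evaluated. Suppose the times in (1) lie on a finite grid and the cost is a sum of charges that depend on the $a_l$. Then $F$ is computed by a forward recursion over the links, which remains valid for signed measures. Each value of $\hat g_l$ or $\hat h_{lm}$ takes time polynomial in $n$, the grid size, and the support size of the calibration. For an arbitrary $f$, only the query bound is claimed. The circuits assume fault tolerance, and the constants and logarithmic powers have not been optimized.

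## IV. Results and Analysis

This section establishes the upper bounds, then the lower bounds, and finally the instance-wise result.

### *A. Query Complexity of the Estimator*

**Theorem 1.** *For every $n\ge1$, every $R\ge1$, every cost $f$, and all independent link distributions, $\mu$ can be estimated within $\sigma/R$ with probability at least $2/3$, without knowledge of $\sigma$. The number of link queries is:*

*(a) $O(\sqrt nR+nR^{2/3}\log^82R)$ in general;*

*(b) $O(\sqrt nR+n\sqrt{kR}\log^82nR)$ if each link has at most $k$ states, listed in advance;*

*(c) $O(\sqrt nR+n)$ if $f$ is a sum of single-link costs.*

*The implied constants are universal.*

*Proof.* *Accuracy.* Apply Markov's inequality to the four bounds in (7). With probability at least $0.96$, the calibration satisfies

$$|\rho|\le\frac{10\sigma}{N^{3/2}}\le\frac\sigma R,\qquad \sum_l\|\hat g_l\|^2\le200\sigma^2,\qquad a\le\frac{20\sigma}{\sqrt{MN}},\qquad \frac br\le\frac{29\sigma}{\sqrt{MN}} .$$

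Fix such a calibration. By (5) and Fact 1, Step 2 has error at most $\sqrt{200n}\,\sigma/q_1\le15\sigma/R$. By Lemma 3, Step 3 has error at most $107\sigma/(q\sqrt{MN})\le107\sigma/R$. Each step fails with probability at most $0.01$.

By (4), the output is within $70\sigma/R$ of $\mu$ with probability at least $0.94$. With the calibration of Lemma 4, the probability is at least $0.92$. Running the procedure with $70R$ in place of $R$ gives the stated accuracy.

*Query count.* Step 2 uses $O(\sqrt nR)$ queries. In Step 3,

$$c_0+r=nM+r=O(n+\sqrt{nN}),\qquad q\le2+R/\sqrt{MN}.$$

Since $N\le10R$, we have $n+\sqrt{nN}=O(nR/\sqrt N)$. Since $M\ge\max\{1,\sqrt{N/n}\}$, Lemma 3 bounds the cost of Step 3 by

$$O\Big(\big(nRN^{-1/2}+n^{3/4}RN^{-1/4}\big)\log^42R\Big).\tag{10}$$

The term $n^{3/4}RN^{-1/4}\log^42R$ is the geometric mean of $\sqrt nR$ and $nRN^{-1/2}\log^82R$. Steps 2 and 3 together therefore cost

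$$O\big(\sqrt nR+nRN^{-1/2}\log^82R\big).\tag{11}$$

For (a), use classical calibration with $N=\lceil9R^{2/3}\rceil$. Adding its $nN$ queries to (11) gives the claim.

For (b), the case $k>R^{1/3}$ follows from (a). Otherwise $N=\lceil9R/k\rceil$ is admissible. Lemma 4 then costs $O(n\sqrt{kR}\log2nR)$, and (11) gives the claim.

For (c), calibrate with one sample $\hat T_l$ per link and omit Step 3. Write $f=\sum_lf^{(l)}(T_l)$. Then $\hat g_l(t)=f^{(l)}(t)-f^{(l)}(\hat T_l)$, so $\mu=\hat F+\mu_1$ exactly and $\mathbb E\sum_l\|\hat g_l\|^2=2\sigma^2$. The analysis of Step 2 applies unchanged. ∎

### *B. Lower Bounds*

The following lemma applies the standard hybrid argument [19]; see [20] for the case of a single distribution.

**Lemma 5.** *Let $P'_l=(1+\eta y_l)P_l$ be probability distributions, with $\eta>0$ and $\|y_l\|\le1$ for every $l$. For each oracle for $(P_l)$ there is an oracle for $(P'_l)$ such that distinguishing the two with probability at least $2/3$ takes at least $1/(3\eta)$ queries.*

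*Proof.* Keep the workspace states in (2) unchanged. The two output states for link $l$ have a real inner product, and their squared distance is

$$\sum_tP_l(t)\big(\sqrt{1+\eta y_l(t)}-1\big)^2\le\eta^2 .$$

Composing $A_l$ with a plane rotation gives a simulator $A'_l$ for $P'_l$ with $\|A'_l-A_l\|\le\eta$. The oracles are block diagonal, so $\|\mathcal O'-\mathcal O\|\le\eta$. Distinguishing them requires an output probability to change by at least $1/3$. ∎

**Theorem 2.** *Any quantum algorithm that attains error $\sigma/R$ with probability at least $2/3$ needs $\Omega(\sqrt nR+n)$ link queries in the worst case. Any classical sampling algorithm needs $\Omega(nR^2)$. Both bounds hold for total travel time with at most two values per link.*

*Proof.* Let the algorithm make $B$ queries. First take deterministic times $T_l=1+2x_l$ with $x_l\in\{0,1\}$. Then $\sigma=0$, so the output must equal $\mu$, which reveals the parity of $x$. Fact 2 gives $B=\Omega(n)$.

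Next let each $P_l$ be uniform on $\{1,3\}$, and take $y_l(t)=t-2$. The means under $P$ and $P'$ differ by $n\eta$, and both standard deviations are at most $\sqrt n$. Put $\eta=1/(4B)$. If $B<\sqrt nR/8$, then $n\eta>2\sqrt n/R$, so the estimate distinguishes the two instances. This contradicts Lemma 5.

For the classical bound, assume $\sqrt nR\ge3$, since the claim is otherwise immediate. Take $\eta=3/(\sqrt nR)$, so that the estimate again distinguishes the instances. Each link sample contributes Kullback–Leibler divergence at most $\eta^2$. The chain rule and Pinsker's inequality give $1/3\le\sqrt{B\eta^2/2}$, so $B=\Omega(nR^2)$. ∎

Theorems 1 and 2 determine the complexity of expected path travel time as $\Theta(\sqrt nR+n)$ for all $n$ and $R$. For general costs it is $\Theta(\sqrt nR)$ whenever $R\ge n^{3/2}\log^{24}2R$. With $k\ge2$ states per link, the same holds whenever $R\ge kn\log^{16}2nR$.

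The gain cannot be obtained from whole-route calls. Make one link random as above and all others deterministic. The same argument then shows that $\Omega(R)$ calls to $A_1\otimes\cdots\otimes A_n$ are needed, which is $\Omega(nR)$ link simulations.

The gain also depends on independence.

**Proposition 1.** *Suppose the links may depend on a shared random scenario, and the simulator takes a link and a scenario as input. Then $\Omega(nR)$ queries are necessary in the worst case, for every even integer $R$.*

*Proof.* Let the scenario $j$ be uniform on $K=R/2$ values, and let link $l$ take time $1+x_{l,j}$ with $x_{l,j}\in\{0,1\}$. Let $f$ be the parity of the total travel time. Then $\sigma\le1/2$ and $K\mu$ is an integer. An estimate within $\sigma/R\le1/(4K)$ determines $K\mu$, and hence the parity of all $nK$ bits. Fact 2 completes the proof. ∎

### *C. Instance-Wise Optimality*

The factor $\sqrt n\,\sigma$ is a worst-case value. Define

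$$\sigma_l=\mathrm{sd}\big(\mathbb E[f\mid T_l]\big)=\|f_{\{l\}}\|,\qquad \Lambda=\sum_l\sigma_l\le\sqrt n\,\sigma .$$

The inequality follows from (3) and the Cauchy–Schwarz inequality. The quantity $\Lambda$ is much smaller than $\sqrt n\,\sigma$ when a few bottleneck links dominate.

**Theorem 3.** *Fix $n$, $f$, and $P_1,\dots,P_n$ with $\Lambda>0$. The following hold for all sufficiently large $B$.*

*(a) An algorithm that does not know the $P_l$ attains error at most $2\Lambda/B$ with probability at least $2/3$, using at most $CB$ queries for a universal constant $C$.*

*(b) There is an instance with $P'_l(t)=(1+O(1/B))P_l(t)$ such that no $B$-query algorithm attains error $\Lambda/(10B)$ with probability at least $2/3$ on both instances.*

*Proof.* (a) Use classical calibration with $R=B^{11/10}$, $N=\lceil9R^{2/3}\rceil$, and $q_1=B$. Set

$$\hat s_l=\langle\hat g_l^2,\hat P_l\rangle^{1/2},\qquad \pi_l=\frac1{2n}+\frac{\hat s_l}{2\sum_m\hat s_m},$$

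with uniform weights if every $\hat s_l$ vanishes. By (10), Steps 1 and 3 cost $O(B^{11/12}\log^4B)=o(B)$ for the fixed instance. By the proof of Theorem 1, the remainder and Step 3 contribute error at most $55\sigma/R=o(1/B)$, except with probability $0.05$.

As $B\to\infty$, $\hat P_l\to P_l$ in probability. The state spaces are finite, so $\hat g_l\to f_{\{l\}}$, and both $\|\hat g_l\|$ and $\hat s_l$ tend to $\sigma_l$ in probability. If $\sigma_l>0$, then $\|\hat g_l\|^2/\pi_l\le2\sigma_l\Lambda+o(1)$. If $\sigma_l=0$, then $\|\hat g_l\|^2/\pi_l\le2n\|\hat g_l\|^2=o(1)$. By (5) and Fact 1, Step 2 has error at most $(\sqrt2\Lambda+o(1))/B$, except with probability $0.01+o(1)$. Adding the errors proves (a).

(b) Take $y_l=f_{\{l\}}/\sigma_l$, with $y_l=0$ if $\sigma_l=0$, and put $\eta=1/(4B)$. For large $B$, each $P'_l=(1+\eta y_l)P_l$ is a probability distribution. By multilinearity, the mean under $P'$ is $\mu+\eta\Lambda+O(\eta^2)$. The two means therefore differ by more than $\Lambda/(5B)$ for large $B$. An algorithm with the stated error would distinguish the instances with $B<1/(3\eta)$ queries, contradicting Lemma 5. ∎

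## V. Conclusion

This study shows that route-level quantum estimation is not optimal for STNs with independent links. Calibrating a surrogate and estimating two corrections at the link level reduces the leading query cost from $nR$ to $\sqrt nR$ for every route cost. This is the square root of the classical cost, and it is optimal. On a fixed instance with $\Lambda>0$, the best attainable error with $B$ queries is asymptotically of order $\Lambda/B$.

Two questions remain open. For nonadditive costs at moderate accuracy, a gap remains between the overhead $nR^{2/3}\log^82R$ and the lower-bound term $n$. In addition, Proposition 1 rules out the gain under unrestricted dependence, but not under the weak spatial dependence that may arise in road networks.
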